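\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
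\newcommand{\TT}{\mathbb{T}}
\renewcommand{\AA}{\mathbb{A}}

\begin{document}

\title[Torus Charts and the Existence of Toric Degenerations]{Torus Charts
and the Existence of \\ Toric Degenerations of Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
I determine which families of log del Pezzo surfaces have a toric
degeneration: they are those in which some member has a log canonical
anticanonical divisor. The main point is that every log del Pezzo surface of
cluster type moves in a pencil with two toric fibres.

This fails in all higher dimensions. I construct rigid Fano varieties of
cluster type that do not degenerate to a toric Fano variety. They are terminal
and $\QQ$-factorial in every dimension $\geq 3$, and nonsingular in every
dimension $\geq 9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

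The ground field is $\CC$, except when I pass to the generic fibre of a family.
Toric varieties are normal.

\smallskip

This paper has two aims. The first is to decide which del Pezzo surfaces with
klt singularities have a toric degeneration. These are the surfaces that the
program of~\cite{ACC} classifies by means of lattice polygons.
Theorem~\ref{thm:criterion} gives the answer, with no restriction on the
singularities.

The second is to compare two ways in which a Fano variety can be close to a
toric variety. It can degenerate to one, or it can be of cluster type, that is,
contain a torus whose volume form has no zeros. The first property does not
imply the second, as a smooth cubic \mbox{3-fold} shows. I prove that the
second implies the first in dimension~$2$, and in no higher dimension.

\subsection{Torus charts and toric degenerations}
\label{sec:statements}

I give the definitions first, then the theorems, then some comments on earlier
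work. For singularities of pairs I follow~\cite{KM}, and I write
$A_{X,\Delta}(E)$ for the log discrepancy of a divisor $E$.

Let $M\cong\ZZ^n$ and $\TT=\Spec\CC[M]$. The volume form of $\TT$ is
\[
\Omega=\dlog x_1\wedge\dots\wedge\dlog x_n .
\]
Recall that $\Omega$ has order $\geq -1$ along every divisorial valuation of the
function field $\CC(M)$. Equality holds exactly for the \emph{toric} valuations,
those given by primitive vectors of $\Hom(M,\ZZ)$.

\begin{dfn}[\cite{Cor,EFM,Mor}]
\label{dfn:cluster}
A \emph{torus chart} on a normal projective variety $X$ is a birational map
$\TT\dashrightarrow X$ that is an open embedding away from a closed subset of
codimension $\geq2$ in $\TT$, and such that $\Omega$ has no zeros on $X$. If a
torus chart exists, $X$ is \emph{of cluster type}.
\end{dfn}

In this situation $D=-\divi_X\Omega$ is a member of $|-K_X|$ and the pair
$(X,D)$ is lc. I call a prime divisor of $X$ an \emph{exchange divisor} if it is
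neither a divisor of $\TT$ nor a component of $D$. I use the same words for any
birational model of $\TT$ on which $\Omega$ has no zeros.

\begin{dfn}
\label{dfn:TG}
A \emph{Fano variety} is a normal projective variety with $-K$ an ample
$\QQ$-Cartier divisor; in dimension $2$ it is a \emph{del Pezzo surface}. A
\emph{family} of Fano varieties is a flat projective morphism onto an
irreducible variety, with Fano fibres, that is $\QQ$-Gorenstein: for some $r>0$
there is a line bundle restricting to $\oo(-rK)$ on every fibre.

A Fano variety $X$ is \emph{of class TG} if there is a family that has both $X$
and a toric variety among its fibres. A \emph{deformation class} of klt del
Pezzo surfaces is a class for the equivalence relation generated by families
with klt fibres.
\end{dfn}

\begin{thm}
\label{thm:pencil}
Let $X$ be a klt del Pezzo surface of cluster type. There is a family
$\fX\to\PP^1$ of klt del Pezzo surfaces whose fibre over $1$ is $X$ and whose
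fibres over $0$ and $\infty$ are toric.
\end{thm}

\begin{thm}
\label{thm:criterion}
For a deformation class of klt del Pezzo surfaces the following are equivalent:
\begin{enumerate}[(1)]
\item it contains a toric surface;
\item it contains a surface $X$ with a divisor $D\in|-K_X|$ such that $(X,D)$ is
lc;
\item it contains a surface of cluster type.
\end{enumerate}
\end{thm}

\begin{rem}
\label{rem:criterion}
Three comments on the meaning of Theorem~\ref{thm:criterion}.
\begin{enumerate}[(1)]
\item The $\QQ$-Gorenstein deformations of a klt del Pezzo surface are
unobstructed, see \cite[Proposition~3.1]{HP} and \cite[Lemma~6]{ACC}. Hence
deformation classes are irreducible, and condition~(1) says that the members of
the class are of class TG.
\item By \cite[Conjecture~A]{ACC}, two toric del Pezzo surfaces are deformation
equivalent exactly when their polygons are related by mutations. A proof, due to
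Hacking, Kasprzyk--Nill--Prince and Lutz, is sketched in \cite[Sec.~3]{Cor}. That
statement embeds the set of mutation classes of Fano polygons in the set of
deformation classes. Theorem~\ref{thm:criterion}, whose proof does not use it,
determines the image.
\item Condition~(2) cannot be weakened to $|-K_X|\neq\emptyset$, see
Example~\ref{exa:sections}.
\end{enumerate}
\end{rem}

I say that $X$ is \emph{rigid} if $\Ext^1(\Omega^1_X,\oo_X)=0$.

\begin{thm}
\label{thm:counter}
For every $n\geq3$ there is a rigid, $\QQ$-factorial, terminal Fano variety of
dimension $n$ that is of cluster type and not of class TG. For every $n\geq 9$
there is a nonsingular one.
\end{thm}

The theorem concerns degenerations in the sense of Definition~\ref{dfn:TG}. It
says nothing about nonnormal limits or other polarizations, and I do not claim
that $9$ is the least possible dimension.

\begin{rem}
\label{rem:history}
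Here is the closest earlier work that I know.
\begin{enumerate}[(1)]
\item Toric degenerations of del Pezzo surfaces have been found mainly by
classification. Hacking--Prokhorov~\cite{HP} treat $\QQ$-Gorenstein smoothable
surfaces of Picard rank one. Corti--Heuberger~\cite{CH} and
Kasprzyk--Nill--Prince~\cite{KNP} treat surfaces with $\frac13(1,1)$ points,
where the only obstruction is $|-K_X|=\emptyset$. Recently
Moraga--Z\'u\~niga \cite[Theorem~1.3]{MZ} treated all $\QQ$-Gorenstein smoothable
klt del Pezzo surfaces. They show in particular that those of cluster type have
toric degenerations. Theorems~\ref{thm:pencil} and~\ref{thm:criterion} do not
assume smoothability.
\item The pencil of Theorem~\ref{thm:pencil} is analogous to the one that
Ilten~\cite{Ilt} attaches to a mutation. I obtain it by rescaling the
coefficients of the exchange binomials. This idea is due to
Gross--Hacking--Keel--Kontsevich~\cite{GHKK}, who identify the limit using theta
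functions, under hypotheses on those functions. For theta functions on surfaces
see \cite{GHK,LZ}. I identify the limit by a residue computation instead. The
use of the minimal model program to isolate one component of a degeneration
follows Li--Xu~\cite{LX}; see also~\cite{Liu}.
\item The obstruction in Theorem~\ref{thm:counter} is a pencil with three
nonreduced members. For torus actions of complexity one, this condition appears
in work of S\"u{\ss}~\cite{Sus} and Ilten--S\"u{\ss}~\cite{IS}, where it rules out
\emph{equivariant} normal degenerations. The \mbox{3-fold} $Z$ of
Sec.~\ref{sec:smooth} is one of their examples. To exclude all degenerations I
extend the pencil over the family, in the manner of
de~Fernex--Hacon~\cite{dFH}, and apply the canonical bundle formula.
\end{enumerate}
\end{rem}

\subsection{Contents of the remaining sections}

Sec.~\ref{sec:limits} proves a criterion, valid in all dimensions, for a limit
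of Fano varieties to be toric. In Sec.~\ref{sec:surfaces} I apply it to surfaces
and prove Theorems~\ref{thm:pencil} and~\ref{thm:criterion}.
Sec.~\ref{sec:higher} proves Theorem~\ref{thm:counter}; from the earlier sections
it needs only Lemma~\ref{lem:toric}.

\section{Toric limits: a residue criterion}
\label{sec:limits}

In this section $K=\CC(t)$. I regard a variety over $K$ as the generic fibre of
a complex variety over the $t$-line. Residues are computed on the total space,
so that $dt\neq0$, with the convention
$\Res_E(\dlog f\wedge\alpha)=\ord_E(f)\,\alpha|_E$ for $\alpha$ regular along $E$.

\begin{pro}
\label{pro:limit}
Let $X_K$ be a klt Fano variety over $K$, with function field $K(M)$, on which
$\Omega$ has no zeros. Assume that there is a $2$-form
$\omega=\sum a_{ij}\dlog x_i\wedge\dlog x_j$, with $a_{ij}\in\QQ$, such that for
every exchange divisor $E$ of $X_K$
\begin{equation}
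\label{eq:residue}
\Res_E\omega=w_E\,\frac{dt}{t}\qquad\text{for some rational number } w_E>0 .
\end{equation}
Then $X_K$ is the generic fibre of a family of klt Fano varieties, over a
neighbourhood of $0\in\AA^1$, whose fibre over $0$ is toric.
\end{pro}

The proof rests on the following way of recognizing a toric variety.

\begin{lem}
\label{lem:toric}
Let $V$ be a normal projective variety with function field $\CC(M)$. If every
prime divisor of $V$ is a divisor of $\TT$ or a toric valuation, then $V$ is
toric.
\end{lem}

\begin{proof}
There is a nonsingular projective toric variety $Z\supset\TT$ on which all the
prime divisors of $V$ appear. Let $A$ be an ample Cartier divisor on $V$. Pull it
back to a common resolution, and let $A_Z$ be the push-forward to $Z$. Every prime
divisor of $V$ has the same coefficient in $A$ and in $A_Z$, so
$H^0(Z,mA_Z)=H^0(V,mA)$ for all $m\geq 0$. Since $A_Z$ is linearly equivalent to an
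invariant divisor, $V=\Proj\bigoplus_m H^0(Z,mA_Z)$ is the toric variety of a
polytope.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:limit}]
Let $C$ be an affine neighbourhood of $0\in\AA^1$, which I shrink when necessary.
Let $V$ be the valuation given by the divisor $\TT\times\{0\}\subset\TT\times\AA^1$,
and let $D$ be the polar divisor of $\Omega$ on $X_K$.

\smallskip
\textsc{Step 1: the model.} \emph{There is a projective morphism $\fX\to C$ with
generic fibre $X_K$, such that $\fX$ is klt, $-K_\fX$ is relatively ample, and
$X_0=\divi_\fX t$ is the prime divisor $V$.}

\smallskip
Choose $G=D+\frac1k\divi f$ with $kG$ a general member of a very ample system
$|kD|$. Then $(X_K,(1-\epsilon)D+\epsilon G)$ is klt for $0<\epsilon\leq1$. Let
$W\to C$ be a nonsingular model, projective over $C$, on which $V$ is a divisor
and whose generic fibre has a morphism to $X_K$. I choose it so that all the
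divisors mentioned below have simple normal crossings. Put
\[
\Delta=-\divi_W\Bigl(\Omega\wedge\frac{dt}{t}\Bigr)+\frac{\epsilon}{k}\divi_W f
-\frac12\divi_W t .
\]
Then $K_W+\Delta\sim_\QQ0$. For small $\epsilon>0$ all coefficients of $\Delta$ are
$<1$, and that of $V$ is positive.

Let $F$ be the sum of the horizontal divisors that are exceptional over $X_K$ and
of the components, other than $V$, of the fibre over $0$. The negative part of
$\Delta$ is supported on $F$. Hence there is a $\QQ$-divisor $R\geq0$, with support
exactly $F$, such that all the components of $F$ have coefficient in $(0,1)$ in
$\Delta+R$. The pair $(W,\Delta+R)$ is klt, its boundary is big over $C$, and
$K_W+\Delta+R\sim_\QQ R$.

By \cite{BCHM}, a minimal model program over $C$ ends with a $\QQ$-factorial model
$W'$ on which the transform $R'$ is semiample. It contracts only components of
$R$. On the generic fibre the multiples of $R$ have only constant sections, so
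$R'$ is a rational multiple of the fibre over $0$. It does not contain $V$, so
$R'=0$. Thus the program contracts exactly $F$.

Now $(W',\Delta')$ is klt, $K_{W'}+\Delta'\sim_\QQ0$, and $\Delta'$ is big over $C$.
By \cite[Corollary~1.3.2]{BCHM} the big divisor $-K_{W'}$ has an ample model $\fX$
over $C$. The map $W'\dashrightarrow\fX$ extracts no divisors and is crepant for
$K_{W'}+\Delta'$, so $\fX$ is klt and $X_0=V$. The generic fibre of $W'$ is
isomorphic to $X_K$ in codimension one, so that of $\fX$ is $X_K$.

\smallskip

Since $\fX$ is klt, it is Cohen--Macaulay, and so is $X_0$. The function field of
$X_0$ is $\CC(M)$. Let $\Gamma\subset X_0$ be a prime divisor. By Serre's criterion
and Lemma~\ref{lem:toric}, it is enough to show that $X_0$ is regular at the
generic point of $\Gamma$, and that $\Gamma$ is a toric valuation or a divisor of
$\TT$. From now on I localize at that point. Write $\fD$ for the closure of $D$.

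\smallskip
\textsc{Step 2.} \emph{The case $\Gamma\subset\fD$.}

\smallskip
The divisor $X_0+\fD$ is the polar divisor of $\Omega\wedge dt/t$, which has no
zeros on $\fX$. So $(\fX,X_0+\fD)$ is lc and $\fD$ is $\QQ$-Cartier. As $\fD$
contains $\Gamma$, the pair $(\fX,X_0)$ is plt at the generic point of $\Gamma$. Hence
$X_0$ is normal there \cite[Proposition~5.51]{KM}, and so both $X_0$ and $\fX$ are
regular there. The residue of $\Omega\wedge dt/t$ along $X_0$ is $\pm\Omega$, and it
has a pole along $\fD\cap X_0$. Thus $\Gamma$ is toric.

\smallskip
\textsc{Step 3.} \emph{The case $\Gamma\not\subset\fD$.}

\smallskip
\textbf{Claim.} $\Gamma$ does not lie on the closure of an exchange divisor.

\smallskip
Grant this for the moment. Then every prime divisor through $\Gamma$ is a divisor
of $\TT\times\AA^1$. In particular the $x_i$ are units at $\Gamma$. So the birational
map $\fX\dashrightarrow\TT\times\AA^1$ is a morphism near the generic point of
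$\Gamma$, and it contracts no divisor through $\Gamma$. The target is nonsingular, so
by purity of the exceptional locus the map is a local isomorphism there. Hence
$X_0$ is regular at $\Gamma$, and $\Gamma$ is a divisor of $\TT$.

\smallskip
\textsc{Step 4: proof of the Claim.}

\smallskip
The local ring $\oo_{\fX,\Gamma}$ is a two-dimensional klt singularity, so it is
$\QQ$-factorial. Choose an integer $N>0$ and $\theta\in\oo_{\fX,\Gamma}$ with
$\divi\theta=N\sum w_EE$, where the sum is over the exchange divisors through
$\Gamma$. If the Claim fails, then $\theta$ vanishes on $\Gamma$. Consider
\[
\sigma=N\omega-\dlog\theta\wedge\frac{dt}{t}.
\]
This form has at worst logarithmic poles. By \eqref{eq:residue} its residue along
each $E$ is zero, so it is regular along $E$. Along all other divisors through
$\Gamma$ the $x_i$ and $\theta$ are units. Therefore the only pole of $\sigma$ near
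$\Gamma$ is $X_0$, and the residue there is $\dlog(\theta|_{X_0})$.

Choose $z_1,\dots,z_{n-1}\in\oo_{\fX,\Gamma}$ that restrict to a transcendence basis
of $\CC(\Gamma)$. Then $\oo_{\fX,\Gamma}$ is the local ring of a normal surface over
$\CC(z_1,\dots,z_{n-1})$ at a closed point. Extend scalars to the algebraic
closure. We get a normal surface $S$, the reduced curve $S_0=\{t=0\}$, and a point
$p\in S_0$ over $\Gamma$.

Near $p$, the form $\sigma$ induces a section of $\oo_S(K_S+S_0)$. As $S$ is
Cohen--Macaulay and $S_0$ is Cartier, its residue $\dlog(\theta|_{S_0})$ is a section
of the dualizing sheaf of $S_0$. The residues of such a section on the branches of
$S_0$ at $p$ add up to zero \cite[Chap.~IV, \S3]{Ser}. Here these residues are the
orders of vanishing of $\theta$ on the branches, and they are all positive. This
contradiction proves the Claim.
\end{proof}

\section{Del Pezzo surfaces}
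\label{sec:surfaces}

On a surface the volume form is itself a $2$-form. I move all the exchange
divisors at once, in such a way that its residues all have the same sign.

\subsection{The pencil}

Let $n=2$, and let $E$ be a divisorial valuation with $\ord_E\Omega=0$ that is not
a divisor of $\TT$. I use the classification of these valuations
\cite[Lemma~26]{Cor}. It says that there are monomial coordinates $w,z$ on $\TT$, a
constant $c\in\CC^\times$ and an integer $k>0$ such that $E$ is the exceptional
divisor of the blow up of the ideal
\begin{equation}
\label{eq:ideal}
\bigl(w,(z-c)^k\bigr)\subset\CC[w,z^{\pm1}] .
\end{equation}
Thus $\ord_Ew=k$ and $\ord_E(z-c)=1$. Replacing $(z,c)$ by $(z^{-1},c^{-1})$ if
necessary, I always arrange that
\begin{equation}
\label{eq:orientation}
\Omega=\dlog w\wedge\dlog z .
\end{equation}
The monomial $z$ then depends only on the toric divisor $\{w=0\}$.

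\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Fix a torus chart on $X$, with polar divisor $D$ and exchange divisors
$E_1,\dots,E_r$. Describe $E_i$ by data $w_i,z_i,c_i,k_i$ as in \eqref{eq:ideal}
and \eqref{eq:orientation}.

\smallskip
\textsc{Step 1: moving the centres.} Let $Z$ be a nonsingular projective toric
surface on which the components of $D$ and the divisors $\{w_i=0\}$ all appear. Let
$\fY$ be the normalized blow up of $Z\times\CC^\times$ in the product of the ideal
sheaves
\[
\bigl(w_i,(z_i-c_it)^{k_i}\bigr),\qquad i=1,\dots,r .
\]
Any two of the centres have equal or disjoint supports. Near each centre the
substitution $z_i\mapsto tz_i$ makes $\fY\to\CC^\times$ a trivial family. The ideals
are monomial in $w_i$ and $z_i-c_it$. Hence the fibres $Y_t$ have cyclic quotient
singularities, and the exceptional curves are exactly the divisors $E_i(t)$ with
data $w_i,z_i,c_it,k_i$.

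Let $\fD\subset\fY$ be the strict transform of the toric boundary. Then
$D_t=-\divi_{Y_t}\Omega$, so $(Y_t,D_t)$ is lc and $K_{Y_t}+D_t\sim0$.

\smallskip
\textsc{Step 2: the family over $\CC^\times$.} Every prime divisor of $X$ appears on
$Y_1$. As these are normal projective surfaces, $\pi\colon Y_1\to X$ is a morphism.
It contracts only components of $D_1$. Put $L_1=\pi^\star D$. This divisor is supported
on $D_1$, and the coefficient of a component $\Gamma$ of $D_1$ is
\[
A_X(\Gamma)-A_{X,D}(\Gamma)=A_X(\Gamma)>0 .
\]
Let $\fL$ be the divisor supported on $\fD$ with the same coefficients.

Intersection numbers between components of $D_t$ do not depend on $t$. So the
effective divisor $L_t$ has nonnegative degree on each of its own components, and
$L_t^2=K_X^2>0$. It is therefore nef and big. For small $\epsilon>0$ the pairs
$(\fY,\fD-\epsilon\fL)$ and $(Y_t,D_t-\epsilon L_t)$ are klt, with log canonical
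classes $-\epsilon\fL$ and $-\epsilon L_t$. By the base point free theorem $\fL$ is
semiample over $\CC^\times$. By Kawamata--Viehweg vanishing $H^1(Y_t,mL_t)=0$ when
$m\fL$ is Cartier and $m\geq0$. Hence the ample model $\fX^\circ\to\CC^\times$ of $\fL$
is flat, and its fibre $X_t$ is the ample model of $L_t$. In particular $X_1=X$.

The components of $D_t-L_t$ have $L_t$-degree zero, because this is so for $t=1$.
Thus $D_t$ and $L_t$ have the same image on $X_t$, and this image is an ample
anticanonical divisor. The map $Y_t\to X_t$ is crepant for
$K_{Y_t}+D_t-\epsilon L_t$, so $X_t$ is klt. Hence $\fX^\circ\to\CC^\times$ is a family
of klt del Pezzo surfaces.

\smallskip
\textsc{Step 3: the two limits.} The form $\Omega$ has no zeros on the generic
fibre, and the exchange divisors there are among the $E_i(t)$. On $E_i(t)$ we have
$z_i=c_it$, so \eqref{eq:orientation} gives
\[
\Res_{E_i(t)}\Omega=k_i\,\frac{dt}{t}.
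\]
Proposition~\ref{pro:limit} with $\omega=\Omega$ fills in a toric fibre over $0$.
With $\omega=-\Omega$ and the parameter $t^{-1}$, it fills in a toric fibre over
$\infty$.
\end{proof}

\subsection{Surfaces of class TG}

\begin{lem}
\label{lem:extend}
Let $\fX\to C$ be a family of Fano varieties over a nonsingular curve. If a klt
fibre $X$ has a divisor $D\in|-K_X|$ with $(X,D)$ lc, then the general fibre has
one too.
\end{lem}

\begin{proof}
Near $X$ the total space is klt, by inversion of adjunction. So $\oo_\fX(-K_\fX)$
is Cohen--Macaulay \cite[Corollary~5.25]{KM} and restricts to $\oo_X(-K_X)$. Since
$H^1(X,-K_X)=0$, the divisor $D$ extends to an anticanonical divisor $\fD$ near $X$.
By inversion of adjunction for lc pairs~\cite{Kaw}, $(\fX,X+\fD)$ is lc near $X$.
Hence its general fibre is lc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The toric boundary shows that (1) implies (2). Theorem~\ref{thm:pencil} shows that
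(3) implies (1).

For the remaining implication I use \cite[Proposition~1.3]{GHK}. Let $Y$ be a
nonsingular rational surface and $D_Y\in|-K_Y|$ a cycle of rational curves or an
irreducible nodal curve. Then, after blowing up nodes of the boundary, $(Y,D_Y)$
is obtained from a toric pair by blowing up nonsingular points of the boundary. In
particular $Y\setminus D_Y$ contains a torus whose volume form has divisor $-D_Y$.

Assume (2). There are no local-to-global obstructions to deforming $X$
\cite[Proposition~3.1]{HP}, so I can smooth the Du Val points and keep the other
singularities. By Lemma~\ref{lem:extend} I may then assume that $X$ has no Du Val
singular points.

If $X$ is nonsingular, it is deformation equivalent to $\PP^1\times\PP^1$ or to the
blow up of $\PP^2$ in at most eight general points. These points lie on the smooth
locus of a nodal cubic, and (3) follows.

If $X$ is singular, let $\pi\colon Y\to X$ be the minimal resolution and write
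$K_Y+D_Y=\pi^\star(K_X+D)$. At a singular point $K_X$ is not Cartier, so $D$ passes
through it. Hence every exceptional curve has positive coefficient in $D_Y$. The
coefficients are integers $\leq1$, so $D_Y$ is the reduced preimage of $D$. It is
reducible, it is connected because $D$ is ample, and it is nodal because $(Y,D_Y)$
is lc. By adjunction it is a cycle of rational curves. Thus
$X\setminus D=Y\setminus D_Y$ contains a torus whose volume form has no zeros on $X$.
(Compare the characterization of cluster type surfaces in
\cite[Theorem~1.1]{MZ}.)
\end{proof}

\begin{exa}
\label{exa:sections}
Take three fibres of the Hirzebruch surface $\mathbb{F}_2$. On each of them blow up
the point on the negative section, with exceptional curve $e_i$, and two other
points. On the resulting surface $Y$ the section becomes a $(-5)$-curve $\sigma$,
and the three fibres become $(-3)$-curves $C_i$. Let $\pi\colon Y\to X$ contract
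these four disjoint curves. If $F$ is a general fibre, then
\[
-K_Y\sim2\sigma+\sum C_i+2\sum e_i+F,\qquad
-\pi^\star K_X\sim_\QQ\tfrac75\sigma+\tfrac23\sum C_i+2\sum e_i+F .
\]
The second divisor has degree $\frac1{15}$ on $e_i$, and positive degree on all the
other curves that $\pi$ does not contract. So $X$ is a klt del Pezzo surface, and
$h^0(-K_X)\geq2$.

For any $D\in|-K_X|$, the crepant pull-back $D_Y\in|-K_Y|$ contains $\sigma$ and the
$C_i$. Now
\[
\Bigl(-K_Y-\sigma-\sum C_j\Bigr)\cdot e_i=-1,\qquad
\Bigl(-K_Y-\sigma-\sum C_j-\sum e_j\Bigr)\cdot\sigma=-1 .
\]
Hence $D_Y\geq2\sigma$, and $(X,D)$ is not lc. The singularities $\frac15(1,1)$ and
$\frac13(1,1)$ are $\QQ$-Gorenstein rigid and $(-1)$-curves deform, so the same
argument applies to every small deformation of $X$. By Lemma~\ref{lem:extend},
applied to a curve joining $X$ to a toric fibre, $X$ is not of class TG.
\end{exa}

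\section{Counterexamples in higher dimensions}
\label{sec:higher}

\subsection{Pencils with three nonreduced members}

\begin{pro}
\label{pro:obstruction}
Let $X$ be a rigid klt Fano variety with a divisor $H$ such that:
\begin{enumerate}[(1)]
\item $h^0(X,mH)=m+1$ for all $m\geq0$, and the pencil $|H|$ has no fixed
components;
\item three distinct members of $|H|$ are nonreduced.
\end{enumerate}
Then $X$ is not of class TG.
\end{pro}

In a toric limit two of the three members must collide, and the canonical bundle
formula forbids this. I first state the form of it that I need.

Let $f\colon W\to S$ be a projective surjective morphism with connected fibres onto
a nonsingular quasi-projective surface. Let $(W,\Theta)$ be an lc pair, klt over the
generic point of $S$, with $K_W+\Theta\sim_\QQ0$. For a prime divisor $P$ on a model
of $S$, put $b(P)=1-c(P)$. Here $c(P)$ is the log canonical threshold of the
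pull-back of $P$ over the generic point of $P$, computed on a crepant model of
$(W,\Theta)$. The \emph{discriminant} is the effective divisor
$B=\sum_{P\subset S}b(P)P$.

\begin{lem}
\label{lem:cbf}
If $P$ is the exceptional curve of the blow up of a point $p\in S$, then
$b(P)\geq\mult_pB-1$.
\end{lem}

\begin{proof}
Compactify $W$ and $S$, and extend $\Theta$ so that $K_W+\Theta\sim_\QQ0$, allowing
arbitrary coefficients over infinity. The theorem of Kawamata and Ambro
\cite[Theorem~0.2]{Amb} says that the moduli part $-(K_{S'}+B_{S'})$ is nef on every
sufficiently high model $S'$ of $S$. On surfaces the push-forward of a nef divisor is
nef, so this also holds on the blow up of $p$. Intersecting with $P$ gives
$1-\mult_pB+b(P)\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:obstruction}]
Suppose that $X$ is of class TG.

\smallskip
\textsc{Step 1: extending the pencil.} By rigidity the general fibre of any family
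containing $X$ is isomorphic to $X$. Restrict to a curve and make a finite base
change. We get a family $\fX\to C$ over a nonsingular affine curve, with a toric
fibre $X_0$ and with generic fibre $X\otimes\CC(C)$. I shrink $C$ around $0$ freely.
The total space is normal, $-K_\fX$ is $\QQ$-Cartier and relatively ample, and
$(\fX,X_0)$ is plt by inversion of adjunction \cite[Theorem~5.50]{KM}.

By \cite[Corollaries~1.4.3 and~1.3.2]{BCHM}, $\fX$ has a small $\QQ$-factorialization,
and this is a Mori dream space over $C$. The closure of $H$ is movable. So there is a
small birational modification $W$ of $\fX$, projective over $C$, on which it is
semiample. Let $f\colon W\to S$ be the associated morphism with connected fibres onto
a normal variety over $C$. By~(1) the generic fibre of $S\to C$ is $\PP^1$, and the
members of $|H|$ are the pull-backs of its points.

The central fibre $W_0$ is reduced and irreducible, hence so is the central fibre
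$S_0$. Being of arithmetic genus zero, $S_0\cong\PP^1$. So I may assume that $S$ is
nonsingular. By~(2) there are three distinct sections
$\sigma_1,\sigma_2,\sigma_3\subset S$, and prime divisors $Y_i\subset W$ dominating them,
with
\begin{equation}
\label{eq:double}
f^\star\sigma_i\geq2Y_i .
\end{equation}

\smallskip
\textsc{Step 2: $W_0$ is toric.} Let $k\Delta$ be a general member of $|-kK_\fX|$, for
$k$ large and divisible. Then $(\fX,X_0+\Delta)$ is plt and
$K_\fX+X_0+\Delta\sim_\QQ0$. The map to $W$ is therefore crepant, and
$(W,W_0+\Delta_W)$ is plt. In particular $W_0$ is normal.

By adjunction, $(X_0,\Delta|_{X_0})$ is crepant birational to $W_0$ with an effective
boundary. Let $\Gamma\subset W_0$ be one of the finitely many prime divisors that are
exceptional over $X_0$. A general $\Delta$ does not contain its centre, so
\[
A_{X_0}(\Gamma)=A_{X_0,\Delta|_{X_0}}(\Gamma)\leq1 .
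\]
Hence the centre is not a nonsingular point of $X_0$, and it lies in the toric
boundary $D_0$. It follows that the nonnegative integer
$A_{X_0,D_0}(\Gamma)=A_{X_0}(\Gamma)-\ord_\Gamma D_0$ is zero, that is, $\Gamma$ is a toric
valuation. By Lemma~\ref{lem:toric}, $W_0$ is toric.

\smallskip
\textsc{Step 3: two of the sections meet.} The morphism $f_0\colon W_0\to S_0=\PP^1$
has connected fibres. It is thus the morphism to $\Proj$ of the section ring of
$f_0^\star\oo(1)$, and so it is equivariant for the torus of $W_0$. The fibres over the
open orbit of $\PP^1$ are all isomorphic, hence reduced. So at most two fibres of
$f_0$ are nonreduced.

On the other hand, $Y_i$ meets $W_0$ in a nonzero divisor. At its generic points $W$ is
nonsingular, because $W_0$ is normal and Cartier. By \eqref{eq:double} the fibre of
$f_0$ over $\sigma_i\cap S_0$ is nonreduced. Therefore two of the sections, say
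$\sigma_1$ and $\sigma_2$, pass through the same point $p\in S_0$.

\smallskip
\textsc{Step 4: conclusion.} Apply Lemma~\ref{lem:cbf} with $\Theta=W_0+\Delta_W$. By
\eqref{eq:double},
\[
B\geq S_0+\tfrac12\sigma_1+\tfrac12\sigma_2 .
\]
So $\mult_pB\geq2$, and $b(P)\geq1$ for the exceptional curve $P$ over $p$. This means
that some divisor over $W$ that dominates $P$ has log discrepancy $\leq0$ for
$(W,\Theta)$. Its centre on $S$ is $p$, so it is not $W_0$. But $(W,\Theta)$ is plt and
$\lfloor\Theta\rfloor=W_0$, a contradiction.
\end{proof}

\subsection{A terminal 3-fold}
\label{sec:threefold}

Let $G=\{1,g_1,g_2,g_3\}$ be the Klein group, acting on $\PP^1$ by
\[
g_1s=-s,\qquad g_2s=1/s,\qquad g_3s=-1/s .
\]
The pairs of fixed points are $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$. If $p$ is one
of these six points, $p'$ denotes the other point of its pair. Let $G$ act diagonally
on $Q=(\PP^1)^3$, with coordinates $(s,\beta,\gamma)$. The set $\Sigma$ of the six points
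$(p,p',p')$ is $G$-invariant. Let $\widetilde Q\to Q$ be its blow up, with exceptional
divisor $E$, and let
\[
q\colon\widetilde Q\to X=\widetilde Q/G .
\]

\begin{pro}
\label{pro:threefold}
$X$ is a $\QQ$-factorial terminal Fano \mbox{3-fold} of cluster type. It satisfies the
hypotheses of Proposition~\ref{pro:obstruction}.
\end{pro}

\begin{proof}
Each $g_i$ has eight fixed points on $Q$, and it acts by $-1$ on the tangent space at
each. Two of them lie in $\Sigma$. They give a plane $P_i$ in the nonsingular locus of
$X$, with normal bundle $\oo(-2)$. The other six give three points of type
$\frac12(1,1,1)$. So $X$ is terminal and $\QQ$-factorial.

\smallskip
\textsc{Step 1: $X$ is Fano.} The ramification divisor of $q$ is $E$, so
$-q^\star K_X=\oo(2,2,2)-E$. This class has cube $48-6>0$. By the base point free
theorem it is enough to show that it is positive on every curve. This is clear for
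curves in $E$.

Let $C\subset Q$ be an irreducible curve with degrees $(d_1,d_2,d_3)$ and
multiplicities $m_x$ at the points $x\in\Sigma$. I need $\sum m_x<2\sum d_j$. Any two
points of $\Sigma$ differ in all three coordinates. If some $d_j=0$, then $C$ contains
at most one of them, and $m_x\leq\sum d_j$. Otherwise $m_x\leq\min d_j$ for all $x$.
The inequality can then fail only if all the $d_j$ and all the $m_x$ are equal to the
same number $d$.

In that case take a M\"obius map $\phi$ with $\phi(p)=p'$ for three of the six points.
The surface $\beta=\phi(s)$ has degree $2d<3d$ on $C$, so it contains $C$. Hence
$\phi(p)=p'$ for all six points. But the only M\"obius map exchanging $0$ with $\infty$
and $1$ with $-1$ is $g_3$, which fixes $i$.

\smallskip
\textsc{Step 2: $X$ is rigid.} Isolated quotient singularities of dimension $\geq3$
are rigid~\cite{Sch}, so I need $H^1(T_X)=0$. We have
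$H^1(T_{\widetilde Q})=H^1(I_\Sigma\otimes T_Q)$. Since $H^1(T_Q)=0$, this is a quotient
of $\bigoplus_{x\in\Sigma}T_xQ$, which has no $G$-invariants. As
$(q_\star T_{\widetilde Q})^G=T_X(-\log\sum P_i)$, this sheaf has $H^1=0$. The quotient of
$T_X$ by it is $\bigoplus\oo_{P_i}(-2)$, which has $H^1=0$ as well.

\smallskip
\textsc{Step 3: the pencil.} The invariant $a=4s^2/(1+s^2)^2$ defines a morphism
$X\to\PP^1/G=\PP^1$ with connected fibres. Its fibres over $0,1,\infty$ are $2Y_i+P_i$
for $i=1,2,3$, where $Y_i$ is the image of the surface $\{s=p\}$ with $g_ip=p$. Take $H$
to be a fibre.

\smallskip
\textsc{Step 4: coordinates.} For general $s$, let $\mu_s$ be the M\"obius map sending
$g_1s,g_2s,g_3s$ to $0,1,\infty$:
\[
\mu_s(\beta)=\frac{2s(\beta+s)}{(1+s^2)(1+s\beta)} .
\]
As $G$ is abelian, the functions $a=\mu_s(s)$, $b=\mu_s(\beta)$ and $c=\mu_s(\gamma)$ are
$G$-invariant. They give a birational map $X\dashrightarrow(\PP^1)^3$ that is an
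isomorphism over $a\neq0,1,\infty$.

Consider the fibre over $a=0$. At the generic point of $Y_1$ the function $s$ is an
\'etale local equation of $Y_1$, and the leading terms of $a,b,c$ are $4s^2$, $2s\beta$,
$2s\gamma$. Thus along $Y_1$
\begin{equation}
\label{eq:orders}
\ord a=2,\qquad\ord b=\ord c=1,\qquad\ord(da\wedge db\wedge dc)=3 .
\end{equation}
The plane $P_1$ lies over $(0,\infty,\infty)$. It has affine coordinates $1/(s\beta)$ and
$1/(s\gamma)$, and on it $b=2s\beta/(1+s\beta)$ and $c=2s\gamma/(1+s\gamma)$. So $P_1$ maps
birationally to $\{a=0\}$.

The normalizer of $G$ in $\mathrm{PGL}_2$ preserves $\Sigma$ and induces all permutations
of the $g_i$. It acts on each of $a,b,c$ by the M\"obius map that permutes $0,1,\infty$ in
the same way. Hence $P_2$ and $P_3$ map birationally to $\{a=1\}$ and $\{a=\infty\}$.
Likewise \eqref{eq:orders} holds along $Y_2$ for $(1-a,1-b,1-c)$, and along $Y_3$ for
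$(a',b',c')=(1/a,1/b,1/c)$.

\smallskip
\textsc{Step 5: the torus chart.} Put
\[
h=a(1-b-c)+bc=a(1-b)(1-c)+(1-a)bc .
\]
The open subset of $\AA^3_{a,b,c}$ where $b-c$, $1-b-c$ and $h$ are nonzero is a torus
$\TT$ with these three functions as coordinates. By Step~4 every divisor of $\TT$ appears
on $X$. So $\TT\dashrightarrow X$ is an open embedding away from codimension two. Up to
sign,
\[
\Omega=\frac{da\wedge db\wedge dc}{(b-c)\,h}
=\frac{da'\wedge db'\wedge dc'}{a'\,(b'-c')\,(a'-b'-c'+b'c')} .
\]
The polynomial $(b-c)h$ has degrees $(1,2,2)$, so $\Omega$ has no zeros on $(\PP^1)^3$. The
only other divisors of $X$ are the $Y_i$. Along $Y_1$ and $Y_2$ the first denominator has
order $\geq1+2$. Along $Y_3$ the second has order $\geq2+1+1$. In each case the numerator
has order $3$, so $\Omega$ has no zeros on $X$.
\end{proof}

\subsection{A nonsingular example}
\label{sec:smooth}

Consider the nonsingular \mbox{3-fold}
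\[
Z=\{x_1y_1^2+x_2y_2^2+x_3y_3^2=0\}\subset\PP^2\times\PP^2 .
\]
Let $(\CC^\times)^3$ act on it by $x_i\mapsto\lambda_i^{-2}x_i$ and
$y_i\mapsto\lambda_iy_i$. Let it act on three nonzero vectors
$z_i=(z_{i0},z_{i1},z_{i2})$ by $z_i\mapsto\lambda_iz_i$. The quotient
\[
X=\bigl(Z\times(\CC^3\setminus0)^3\bigr)/(\CC^\times)^3
\]
is a $Z$-bundle $\pi\colon X\to B=(\PP^2)^3$. It is a hypersurface in a nonsingular toric
variety, whose Cox coordinates have degrees
\[
\deg x_i=\xi-2L_i,\qquad\deg y_i=\eta+L_i,\qquad\deg z_{ij}=L_i
\]
in a basis $\xi,\eta,L_1,L_2,L_3$ of the Picard group. Write $L=L_1+L_2+L_3$.

\begin{pro}
\label{pro:smooth}
$X$ is a nonsingular Fano variety of dimension $9$ and of cluster type. It satisfies the
hypotheses of Proposition~\ref{pro:obstruction}.
\end{pro}

\begin{proof}
\textsc{Step 1: $X$ is Fano.} The equation has degree $H=\xi+2\eta$. By adjunction,
\[
-K_X=2\xi+(\eta+L)+L .
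\]
The sections $x_iz_{ij}^2$ show that $\xi$ is base point free. The sections
$y_iz_{jk}z_{lm}$, with $\{i,j,l\}=\{1,2,3\}$, do the same for $\eta+L$. The class $L$ is the
pull-back of a very ample class on $B$, and $2\xi+\eta$ is ample on the fibres of $\pi$. So
$-K_X$ is base point free and positive on all curves, hence ample.

\smallskip
\textsc{Step 2: $X$ is rigid.} Let $T$ be the tangent bundle of $\PP^2\times\PP^2$. By the
K\"unneth formula $H^1(T)=0$ and $H^2(T(-1,-2))=0$, so $H^1(T|_Z)=0$. Thus $H^1(T_Z)$ is the
cokernel of $H^0(T|_Z)\to H^0(\oo_Z(1,2))$. The invariant part of the target is spanned by
the $x_iy_i^2$, and these are the images of the vector fields $x_i\partial/\partial x_i$. So
$H^1(T_Z)$ has no invariants.

The sheaf $R^k\pi_\star T_{X/B}$ is the bundle associated to the representation $H^k(T_Z)$.
The diagonal subgroup of $(\CC^\times)^3$ acts trivially on $Z$. So this bundle is a sum of
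line bundles $\oo_B(d_1,d_2,d_3)$ with $\sum d_i=0$. For $k=1$ none of them is trivial, so
none has a section. Every line bundle on $B$ has $H^1=0$. The Leray spectral sequence now
gives $H^1(T_{X/B})=0$. Also $H^1(\pi^\star T_B)=H^1(T_B)=0$, and hence $H^1(T_X)=0$.

\smallskip
\textsc{Step 3: the pencil.} The space $H^0(X,mH)$ is spanned by monomials. Suppose that one
of them has degree $e_i$ in $x_i$, degree $f_i$ in $y_i$ and degree $d_i$ in $z_i$. Then
\[
\sum e_i=m,\qquad\sum f_i=2m,\qquad d_i+f_i=2e_i .
\]
Adding the last three equations gives $\sum d_i=0$. So all $d_i=0$, and we have a monomial
of degree $m$ in the three sections $x_iy_i^2$. These span a pencil, and therefore
$h^0(X,mH)=m+1$. On $Z$ the base locus $\{x_iy_i=0\text{ for all }i\}$ is a union of six
lines, so there are no fixed components. The three members $x_iy_i^2=0$ are nonreduced.

\smallskip
\textsc{Step 4: the torus chart.} The degrees of $y_1,y_2,y_3,x_3,z_{30}$ form a basis of
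the Picard group. On the open set $X^\circ$ where these are nonzero, normalize
\[
y=(1,1,1),\qquad z_{30}=1,\qquad x=(a,1-a,-1).
\]
Then $a$ and the other eight $z_{ij}$ identify $X^\circ$ with the complement in $\AA^9$ of a
closed subset of codimension three. Put $h=az_{10}^2+(1-a)z_{20}^2$. The nine functions
\[
z_{10}-z_{20},\qquad z_{10}+z_{20},\qquad h,\qquad z_{i1},\ z_{i2}\quad(i=1,2,3)
\]
are coordinates on a torus $\TT\subset X^\circ$, the locus where they are nonzero. Since
$\partial h/\partial a=z_{10}^2-z_{20}^2$, its volume form $\Omega$ is a constant multiple of
the standard form on $\AA^9$ divided by $h\prod_i z_{i1}z_{i2}$. The polynomial
\[
\varphi=x_3\,y_3\,z_{30}\,\bigl(x_1z_{10}^2+x_2z_{20}^2\bigr)\prod_{i=1}^3z_{i1}z_{i2}
\]
has degree $2\xi+\eta+2L=-K_X$. So $\divi\Omega+\divi\varphi$ is a principal divisor on $X$
that is zero on $X^\circ$. The units on $X^\circ$ are constant, so $\divi\Omega=-\divi\varphi$.
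Thus $\Omega$ has no zeros on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $X$ be the variety of Proposition~\ref{pro:threefold} or of
Proposition~\ref{pro:smooth}, and consider $X\times\PP^m$ for $m\geq0$. It is Fano,
$\QQ$-factorial and terminal, and it is nonsingular if $X$ is. The product of the two torus
charts is a torus chart. The product is rigid by the K\"unneth formula, because $X$ and
$\PP^m$ are rigid and have $H^1(\oo)=0$. The pull-back of $H$ satisfies the hypotheses of
Proposition~\ref{pro:obstruction}, so $X\times\PP^m$ is not of class TG.
\end{proof}

\end{document}
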